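\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{facts}[thm]{Facts}
\newtheorem*{hyps*}{Hypotheses}

\def\sfD{\mathsf{D}}
\def\sfI{\mathsf{I}}
\def\sfJ{\mathsf{J}}
\def\sfP{\mathsf{P}}
\def\sfR{\mathsf{R}}
\def\sfS{\mathsf{S}}
\def\sfT{\mathsf{T}}
\def\mcM{\mathcal{M}}
\def\mcS{\mathscr{S}}
\def\bp{\mathbf{p}}
\def\unit{\mathbf{1}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
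\newcommand{\Spcs}{\Spc^{\mathrm{s}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Big primes, small proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give an elementary proof of the theorem of Balchin and Stevenson that every Balmer prime of a rigidly-compactly generated tensor-triangulated category is the compact part of a prime localizing ideal. The argument replaces the theory of homological residue fields by one application of Zorn's lemma to maps out of the tensor unit. We also give a direct proof of their theorem comparing the smashing and Balmer spectra, and finish by running our construction in an example.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The shortest road to a prime ideal is the one laid by Krull: fix a multiplicative set and take an ideal which is maximal among those avoiding it. This road continues straight into the geometry of essentially small tensor-triangulated categories, where it supplies the points of the Balmer spectrum \cite{Bal05}. At the border with rigidly-compactly generated tensor-triangulated categories, or `big tt-categories', it seems to give out. The union of a chain of proper localizing ideals has to be closed up under coproducts, and doing so may produce the unit.

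Balchin and Stevenson \cite{BS21} nonetheless attach two spectra to a big tt-category $\sfT$, and prove two main theorems relating them to the spectrum of the compact objects $\sfT^c$. Our purpose is to prove both, in full generality, with much less equipment.

The first concerns the smashing spectrum $\Spcs(\sfT)$, the space of points of the frame $\mcS(\sfT)$ of smashing ideals.

\begin{thma*}[Balchin--Stevenson]
The points of $\Spcs(\sfT)$ are the prime smashing ideals, and $\psi(\sfP)=\sfP\cap\sfT^c$ defines a continuous map
\[
\psi\colon \Spcs(\sfT)\longrightarrow (\Spc(\sfT^c))^\vee
\]
to the Hochster dual of the Balmer spectrum, with $\psi^{-1}\supp(t)=\supp^{\mathrm s}(t)$ for all $t\in\sfT^c$. If $\mcS(\sfT)$ is spatial, then $\psi$ is a homeomorphism exactly when every smashing ideal is generated by compact objects.
\end{thma*}

Spatiality is now known to be a genuine restriction, by work of Barthel and Heard \cite{BH26}. The original proof of Theorem~A is formal, and in Section~\ref{sec:smash} we only trim it: neither Stone duality nor the classification of thick ideals is needed. Our real contribution concerns the second theorem, on prime localizing ideals or \emph{big primes}.

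\begin{thmb*}[Balchin--Stevenson]
For every $\bp\in\Spc(\sfT^c)$ there is a big prime $\sfP$ with $\sfP\cap\sfT^c=\bp$. It can be chosen so that $X\otimes Y\in\sfP$ implies $X\in\sfP$ or $Y\in\sfP$, for all $X,Y\in\sfT$.
\end{thmb*}

The proof in \cite[Section~5.2]{BS21}, in which the second sentence is implicit, takes a detour through the abelian category of $\sfT^c$-modules. It invokes three results of Balmer: the homological spectrum surjects onto $\Spc(\sfT^c)$ \cite[Corollary~3.9]{Bal20a}, each homological prime lies in a unique maximal localizing Serre ideal \cite[Theorem~3.11]{Bal20b}, and homological support satisfies the tensor product formula \cite[Theorem~4.5]{Bal20b}. These rest in turn on Day convolution, Gabriel quotients of locally coherent categories, and the pure-injective objects of \cite{BKS19}. There are by now other approaches to homological primes, through definable subcategories \cite{BW23} and, given an enhancement, through Nullstellensatzian algebras \cite{BHR26}, each with its own substantial machinery.

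Our proof, in Section~\ref{sec:big}, uses none of this, nor does it use Brown representability or Bousfield localization. We choose a maximal multiplicative set $\mcM$ of non-zero maps from $\unit$ to compact objects, and call a map $u\colon\unit\to U$ \emph{nil} if $u^{\otimes n}\otimes m=0$ for some $n\geq1$ and $m\in\mcM$. There turns out to be a largest ideal whose objects receive only nil maps from $\unit$. This ideal is prime, and compactness forces it to be closed under coproducts. So we never have to take the union of a chain of localizing ideals.

Several ingredients are borrowed. The plan of making a maximal choice among small data, and then passing to the largest big ideal compatible with it, is that of \cite[Section~3]{Bal20b}. Our $\mcM$ is modelled on the maps which become monomorphisms in a homological residue field, and Definition~\ref{defn:negligible} on the dense (Lambek) torsion theory of a ring; see \cite{Ste75}. Lemma~\ref{lem:finite} is a standard flatness property; cf.\ \cite{Kra00} and the appendix of \cite{BKS20}. Testing tensor nilpotence on maps out of the unit, and filtering the fibre of a tensor power, are familiar from the nilpotence and thick subcategory theorems \cite{HS98,Tho97}. What we add is the direct construction of the prime from $\mcM$.

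In Section~\ref{sec:example} we illustrate the construction in the derived category of a commutative ring.

\section{Preliminaries}

\begin{hyps*}
We fix a big tt-category $(\sfT,\otimes,\unit)$. Thus $\sfT$ is a compactly generated triangulated category with a symmetric monoidal product which is exact and preserves coproducts in each variable, and the compact objects are exactly the rigid ones. In particular $\unit$ is compact. We write $t^\vee$ for the dual of $t\in\sfT^c$.
\end{hyps*}

\subsection{Ideals and primes}

An \emph{ideal} of $\sfT$ is a strictly full triangulated subcategory closed under tensoring with all objects. It is \emph{localizing} if it is closed under coproducts, and then it is also closed under summands. It is \emph{radical} if it contains $X$ whenever it contains $X^{\otimes n}$ for some $n\geq 1$.

\begin{defn}[\cite{BS21}]
A \emph{big prime} is a proper radical localizing ideal $\sfP$ such that, for radical localizing ideals $\sfI$ and $\sfJ$, the inclusion $\sfI\cap\sfJ\subseteq\sfP$ forces $\sfI\subseteq\sfP$ or $\sfJ\subseteq\sfP$.
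\end{defn}

In a triangle $F\xrightarrow{f}A\xrightarrow{g}B$ we call $f$, or $F$, the \emph{fibre} of $g$. We constantly use that a map $h$ into $A$ with $gh=0$ lifts along $f$, and that a map $r$ out of $A$ with $rf=0$ factors through $g$.

\subsection{The Balmer spectrum}

The points of $\Spc(\sfT^c)$ are the proper thick ideals $\bp$ of $\sfT^c$ whose complement is closed under $\otimes$. For $t\in \sfT^c$ one sets $\supp(t)=\{\bp\mid t\notin\bp\}$. These are exactly the closed subsets with quasi-compact complement \cite[Proposition~2.14]{Bal05}, so their unions are the open subsets of the Hochster dual $(\Spc(\sfT^c))^\vee$.

The Verdier quotient $\sfT^c\to\sfT^c/\bp$ is an exact symmetric monoidal functor which kills precisely the objects of $\bp$; see \cite[Remark~3.10]{Bal05}.

\subsection{Smashing ideals}

A localizing ideal is \emph{smashing} if it is the kernel of a coproduct preserving Bousfield localization $\sfT\to\sfT$. For $A\subseteq\sfT^c$ let $\gen{A}$ be the smallest localizing ideal containing $A$. The \emph{telescope conjecture} for $\sfT$ asserts that every smashing ideal has this form. The following standard results are used only for Theorem~A.

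\begin{facts}\label{facts}
\leavevmode
\begin{itemize}
\item[(i)] For $A\subseteq\sfT^c$ the ideal $\gen A$ is smashing, and $\gen A\cap\sfT^c=A$ if $A$ is a thick ideal of $\sfT^c$. This is due to Miller and Neeman; see \cite[Theorem~4.1]{BF11}.
\item[(ii)] Each smashing ideal $\sfS$ contains an object $E$ with $E\otimes X\cong X$ for all $X\in\sfS$ \cite[Theorems~2.13 and~3.5]{BF11}.
\item[(iii)] The smashing ideals, ordered by inclusion, form a frame $\mcS(\sfT)$ whose finite meets are intersections \cite[Theorem~5.5]{BKS20}.
\end{itemize}
\end{facts}

\section{The smashing spectrum}\label{sec:smash}

\subsection{Points and supports}

A point of $\Spcs(\sfT)$ is by definition a map $\mcS(\sfT)\to\{0<1\}$ preserving joins and finite meets. A map preserves joins exactly when the ideals it sends to $0$ are those contained in some fixed $\sfP\in\mcS(\sfT)$. It then preserves finite meets exactly when $\sfP$ is a \emph{prime smashing ideal}: $\sfP$ is proper and, for smashing ideals $\sfR$ and $\sfS$, the inclusion $\sfR\cap\sfS\subseteq\sfP$ forces $\sfR\subseteq\sfP$ or $\sfS\subseteq\sfP$. This is the first assertion of Theorem~A.

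In these terms the open subsets and the smashing supports are
\[
U_\sfS=\{\sfP\mid \sfS\nsubseteq\sfP\}
\quad\text{and}\quad
\supp^{\mathrm s}(X)=\{\sfP\mid X\notin\sfP\},
\]
for $\sfS\in\mcS(\sfT)$ and $X\in\sfT$. The frame is \emph{spatial} when $\sfS\mapsto U_\sfS$ is injective.

\subsection{The comparison map}

\begin{thm}
The rule $\psi(\sfP)=\sfP\cap\sfT^c$ defines a map $\Spcs(\sfT)\to(\Spc(\sfT^c))^\vee$, and for every $A\subseteq\sfT^c$ we have
\begin{equation}\label{eq:preimage}
\psi^{-1}\Big(\bigcup_{t\in A}\supp(t)\Big)=\bigcup_{t\in A}\supp^{\mathrm s}(t)=U_{\gen A}.
\end{equation}
In particular, $\psi$ is continuous and $\psi^{-1}\supp(t)=\supp^{\mathrm s}(t)$ for compact $t$.
\end{thm}

\begin{proof}
Certainly $\sfP\cap\sfT^c$ is a proper thick ideal. Let $s,t$ be compact with $s\otimes t\in\sfP$, and choose $E\in\gen s$ as in Facts~\ref{facts}(ii). The localizing ideal $\{Z\mid Z\otimes t\in\sfP\}$ contains $s$, hence $E$. So the localizing ideal $\{Z\mid E\otimes Z\in\sfP\}$ contains $t$, hence $\gen t$. Any $X\in\gen s\cap\gen t$ therefore satisfies $X\cong E\otimes X\in\sfP$. As $\sfP$ is prime it contains $s$ or $t$, and $\psi$ is well defined. Each of the three sets in \eqref{eq:preimage} consists of the $\sfP$ with $A\nsubseteq\sfP$.
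\end{proof}

The next statement completes Theorem~A.

\begin{cor}
If the telescope conjecture holds for $\sfT$ then $\psi$ is a homeomorphism. The converse holds if $\mcS(\sfT)$ is spatial.
\end{cor}

\begin{proof}
Assume the telescope conjecture. Then $\sfP=\gen{\psi(\sfP)}$, so $\psi$ is injective. For $\bp\in\Spc(\sfT^c)$ the smashing ideal $\gen\bp$ has compact part $\bp$, and so is proper. If $\sfR$ and $\sfS$ are smashing ideals not contained in $\gen\bp$, there are compact objects $r\in\sfR$ and $s\in\sfS$ outside $\bp$, and $r\otimes s$ lies in $\sfR\cap\sfS$ but not in $\gen\bp$. Thus $\gen\bp$ is prime and $\psi$ is surjective. By \eqref{eq:preimage} every open subset of $\Spcs(\sfT)$ is the preimage of an open subset, so $\psi$ is a homeomorphism.

Conversely, if $\psi$ is a homeomorphism then \eqref{eq:preimage} shows that each $U_\sfS$ equals $U_{\gen A}$ for some $A\subseteq\sfT^c$. Spatiality gives $\sfS=\gen A$.
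\end{proof}

\section{The big spectrum}\label{sec:big}

We now prove Theorem~B. Nothing from Section~\ref{sec:smash} is needed.

\subsection{Elements}

An \emph{element} of an object $U$ is a map $u\colon\unit\to U$. We call it \emph{compact} if $U$ is compact, and say that it \emph{factors through} an element $a$ if $u=ga$ for some map $g$. Elements $u$ of $U$ and $w$ of $W$ have a product
\[
u\otimes w=(U\otimes w)\circ u\colon\unit\longrightarrow U\otimes W.
\]

\begin{lem}\label{lem:finite}
If $u$ and $w$ are elements with $u\otimes w=0$, then $u$ factors through a compact element $a$ with $a\otimes w=0$.
\end{lem}

\begin{proof}
Let $U$ be the target of $u$. The category of maps $x\to U$ with $x$ compact is essentially small, and it is filtered because $\sfT^c$ has finite sums and cones. Hence both sides of the natural map
\[
\colim_{x\to U}\Hom(\unit,x\otimes F)\longrightarrow\Hom(\unit,U\otimes F)
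\]
are coproduct preserving homological functors of $F\in\sfT$. For compact $F$, duality turns this map into the tautological bijection $\colim\Hom(F^\vee,x)\to\Hom(F^\vee,U)$. Since $\sfT^c$ generates, it is bijective for all $F$.

Now let $f\colon F\to\unit$ be the fibre of $w$. As $(U\otimes w)u=0$, we can lift $u$ along $U\otimes f$ to an element of $U\otimes F$. By the above, this comes from an element $a'$ of $x\otimes F$ for some $x\to U$ with $x$ compact. Then $u$ factors through $a=(x\otimes f)a'$, and $a\otimes w=(x\otimes wf)a'=0$.
\end{proof}

The isomorphism classes of compact elements form a set, which is a commutative monoid under $\otimes$ with identity $\mathrm{id}_\unit$. By a \emph{multiplicative set} we mean a submonoid containing no zero map. By Zorn's lemma, each multiplicative set lies in a maximal one.

\begin{hyp}
We fix a maximal multiplicative set $\mcM$. A particular choice will be made in Section~\ref{ssec:over}.
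\end{hyp}

\begin{defn}
An element $u$ is \emph{nil} if $u^{\otimes n}\otimes m=0$ for some $n\geq1$ and $m\in\mcM$.
\end{defn}

An element which factors through a nil element is nil. By maximality of $\mcM$, a compact element is nil if and only if it is not in $\mcM$.

\begin{lem}\label{lem:nil}
\leavevmode
\begin{itemize}
\item[(1)] Every nil element factors through a compact nil element.
\item[(2)] If $u\otimes v$ is nil, then $u$ or $v$ is nil.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $u_1\otimes\cdots\otimes u_r\otimes m=0$ with $m\in\mcM$. Applying Lemma~\ref{lem:finite} to one factor at a time, we factor each $u_i$ through a compact element $a_i$ so that $a_1\otimes\cdots\otimes a_r\otimes m=0$. Some $a_i$ must lie outside $\mcM$, and so some $u_i$ factors through a compact nil element. For (1) apply this with all the $u_i$ equal, and for (2) with each $u_i$ equal to $u$ or $v$.
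\end{proof}

\subsection{The largest nil ideal}

We single out the objects which can be coned off without making any new element nil.

\begin{defn}\label{defn:negligible}
An object $X$ is \emph{negligible} if, for every triangle
\[
X\xrightarrow{\ j\ }U\xrightarrow{\ q\ }V
\]
and every element $u$ of $U$ such that $qu$ is nil, $u$ is itself nil. We set
\[
\sfP=\{X\in\sfT\mid X\otimes Y\text{ is negligible for all }Y\in\sfT\}.
\]
\end{defn}

\begin{lem}\label{lem:localizing}
The subcategory $\sfP$ is a localizing ideal. It contains every $X$ such that the map $X\otimes m$ is zero for some $m\in\mcM$.
\end{lem}

\begin{proof}
By construction $\sfP$ contains $0$ and is closed under tensoring with any object, and so under $\Sigma^{\pm1}$. Tensoring with an object preserves triangles, coproducts, and the condition $X\otimes m=0$. It therefore suffices to show that $X$ is negligible in each of the following cases:
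\begin{itemize}
\item[(a)] there is a triangle $X'\to X\to X''$ with $X'$ and $X''$ negligible;
\item[(b)] $X$ is a coproduct of negligible objects;
\item[(c)] $X\otimes m=0$ for some $m\colon\unit\to y$ in $\mcM$.
\end{itemize}
Let $j$, $q$, and $u$ be as in the definition, with $qu$ nil.

In case (a), the octahedral axiom for $X'\to X\to U$ factors $q$ as $U\to V'\to V$, where the first map has fibre $X'$ and the second has fibre $X''$. So the image of $u$ in $V'$ is nil, and then $u$ is nil.

For the other cases, use Lemma~\ref{lem:nil}(1) to factor $qu$ through a compact nil element $a$. Let $f\colon c\to\unit$ be the fibre of $a$, and note that $c$ is compact. Since $quf=0$ we have $uf=jh$ for some $h\colon c\to X$. We observe that
\begin{equation}\label{eq:test}
\text{if $r$ is a map out of $U$ with $rjh=0$, then $ru$ is nil.}
\end{equation}
Indeed $ruf=0$, so $ru$ factors through $a$.

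In case (b), $h$ factors through a finite subcoproduct $X_0$, which is negligible by (a). Complete the restriction of $j$ to a triangle $X_0\to U\xrightarrow{r}V_0$. Then $ru$ is nil by \eqref{eq:test}, and hence so is $u$.

In case (c), take $r=U\otimes m$, so that $rj=(j\otimes y)(X\otimes m)=0$. Then $ru=u\otimes m$ is nil by \eqref{eq:test}, and hence so is $u$.
\end{proof}

\begin{lem}\label{lem:largest}
An ideal $\sfJ$ is contained in $\sfP$ if and only if every element of every object of $\sfJ$ is nil.
\end{lem}

\begin{proof}
The triangle $X\xrightarrow{\mathrm{id}}X\to0$ shows that every element of a negligible object is nil, which gives one direction.

For the other, as $\sfJ$ is an ideal, it is enough to show that each $X\in\sfJ$ is negligible. Take a triangle $X\to U\xrightarrow{q}V$ and an element $u$ of $U$ with $(qu)^{\otimes n}\otimes m=0$, where $m\colon\unit\to y$ lies in $\mcM$. The map $q^{\otimes n}\otimes y$ is a composite of $n$ maps of the form $A\otimes q\otimes B$, whose fibres $A\otimes X\otimes B$ lie in $\sfJ$. By the octahedral axiom its fibre $Z$ lies in $\sfJ$ too. Now $q^{\otimes n}\otimes y$ kills $u^{\otimes n}\otimes m$, so the latter factors through an element of $Z$. Thus $u^{\otimes n}\otimes m$ is nil, and hence so is $u$.
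\end{proof}

\begin{prop}\label{prop:prime}
The ideal $\sfP$ is proper, and $X\otimes Y\in\sfP$ implies $X\in\sfP$ or $Y\in\sfP$. In particular, $\sfP$ is a big prime.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:largest} throughout. As $\mathrm{id}_\unit$ is not nil, $\unit\notin\sfP$.

Suppose that $X\otimes Y\in\sfP$ and $X\notin\sfP$. The ideal $\{Z\mid Z\otimes Y\in\sfP\}$ contains $X$, so it contains an object $A$ with an element $a$ which is not nil. Now consider the ideal
\[
\sfJ=\{Z\mid A\otimes Z\in\sfP\},
\]
which contains $Y$. If $z$ is an element of an object of $\sfJ$ then $a\otimes z$ is nil, so $z$ is nil by Lemma~\ref{lem:nil}(2). Hence $\sfJ\subseteq\sfP$ and $Y\in\sfP$.

It follows by induction that $\sfP$ is radical. Finally, if each of two ideals has an object outside $\sfP$, then the tensor product of these objects lies in the intersection of the ideals and outside $\sfP$.
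\end{proof}

\subsection{Big primes over small primes}\label{ssec:over}

It remains to choose $\mcM$. Together with Proposition~\ref{prop:prime}, the following proves Theorem~B.

\begin{thm}
For every $\bp\in\Spc(\sfT^c)$ there is a maximal multiplicative set $\mcM$ whose associated big prime satisfies $\sfP\cap\sfT^c=\bp$.
\end{thm}

\begin{proof}
Consider the compact elements $m$ such that $s\otimes m$ is a split monomorphism in $\sfT^c/\bp$ for some compact $s\notin\bp$. They form a submonoid because $\bp$ is prime, and none is zero because such an $s$ is non-zero in $\sfT^c/\bp$. Let $\mcM$ be a maximal multiplicative set containing them.

Let $s\notin\bp$ be compact. By a triangle identity, the coevaluation $\unit\to s^\vee\otimes s$ becomes a split monomorphism after tensoring with $s$. It therefore lies in $\mcM$ and is not nil. By Lemma~\ref{lem:largest} we have $s^\vee\otimes s\notin\sfP$, and so $s\notin\sfP$.

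Let $t\in\bp$, and complete its evaluation map to a triangle
\[
t^\vee\otimes t\xrightarrow{\ \mathrm{ev}\ }\unit\xrightarrow{\ m\ }y.
\]
Then $m$ is invertible in $\sfT^c/\bp$, so $m\in\mcM$. By a triangle identity $t\otimes\mathrm{ev}$ is a split epimorphism, so $t\otimes m=0$. Lemma~\ref{lem:localizing} gives $t\in\sfP$.
\end{proof}

\section{An example: commutative rings}\label{sec:example}

Let $R$ be any commutative ring, let $k$ be the residue field at a prime ideal, and take $\sfT=\sfD(R)$. We check that the construction produces the expected big prime.

Let $\eta\colon R\to k$ be the canonical element. Say that an element $u$ \emph{survives} if its base change to $\sfD(k)$ is non-zero, or equivalently, by adjunction, if $u\otimes\eta\neq0$. Products of surviving elements survive because $k$ is a field, and $\eta$ survives because multiplication splits $k\otimes\eta$. In particular the surviving compact elements form a multiplicative set $\mcM$.

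If $u$ does not survive then, by Lemma~\ref{lem:finite}, $\eta$ factors through a compact element $m$ with $u\otimes m=0$. Since $\eta$ survives, so does $m$. It follows that $\mcM$ is maximal and that the nil elements are exactly those which do not survive.

Lemma~\ref{lem:largest} now gives $\Ker(k\otimes-)\subseteq\sfP$. On the other hand, if $k\otimes X\neq0$ then some suspension of $k\otimes X$ has $k$ as a summand, and hence has a surviving element, so $X\notin\sfP$. Therefore
\[
\sfP=\Ker(k\otimes-).
\]
For noetherian $R$ these are the big primes described in \cite[Section~6]{BS21}.

\end{document}
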